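\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\sinr}{\mathsf{SINR}}

\begin{document}

\title{A Tractable Formula for Capacity and Coverage in Cellular Networks with Full Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson model yields simple formulas for a cellular network whose cells operate separately. When all base stations process their signals jointly, the capacity is the log-determinant of a random matrix with spatially dependent entries, and analysis has relied on Wyner-type models or on computation for a given layout. We give an explicit formula for the uplink with unlimited cooperation. It involves only two scalars, which solve a pair of fixed-point equations. We prove that the formula is an upper bound on the Shannon sum capacity of the Poisson network for every SNR, pair of densities, number of antennas, fading distribution and network size. We then prove that it is the exact limit of the capacity under strong shadowing, for every stationary ergodic deployment including the hexagonal grid. It is therefore the best bound that holds for all fading distributions. In the same limit the SINR under joint linear reception has a one-sided stable law, so that for path loss exponent 4 the coverage probability is a single Q-function. With single antennas and a fixed fading distribution, the error of the formula per cell is bounded uniformly in the SNR and the densities. The upper bound rests on a correlation inequality which shows that the spatial dependence of a Poisson network can only reduce its capacity.
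\end{abstract}

\section{Introduction}

Andrews, Baccelli and Ganti \cite{ABG} showed that placing base stations (BSs) according to a Poisson point process (PPP) makes coverage and rate computable, provided that interference is treated as noise. One of their motives was that theoretical work on multicell cooperation depended on the Wyner model, which has almost no geometry. They named the uplink, multiple antennas and BS cooperation as directions for future work.

For cooperation, the Poisson model has not replaced Wyner's. Wyner's question was how much a network can carry when the signals of all its BSs are decoded together. This is the benchmark for network MIMO and cell-free systems \cite{Ges10,Ngo17}, and to our knowledge it has no explicit answer for a random planar network with path loss. This paper gives a formula for it and proves in what sense the formula is correct.

\subsection{Existing Approaches and Their Limitations}

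In the Wyner model \cite{Wyn94} the channel matrix is Toeplitz, and the capacity is a Fourier integral. Adding fading already makes the problem hard, and one is left with bounds and limiting regimes \cite{SomSha00,Lev09}. Large random matrix theory accommodates arbitrary path losses \cite{Akt06,HLN07}, but it requires each receiver to hear many links of comparable strength, and it gives a system of equations that grows with the number of sites. In a random network with a few antennas per site, a handful of strong links dominate.

Stochastic geometry captures this dominance. It has been applied to multiuser decoding at one site \cite{BET11,ZhaHae14}, to optimum combining at one site \cite{ACG10}, and to cooperation within pairs or clusters \cite{BacGio15,Tan14,GovBer18}. In these works the problem is centered on one receiver or one cluster. Under full cooperation the SINR of a user depends on the whole channel matrix through a matrix inverse, and the generating functional of the PPP no longer gives the answer.

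A separate line of work explains why the Poisson model applies to networks that are not Poisson. Under strong shadowing, the signal strengths seen from one location converge to a PPP for any homogeneous deployment \cite{BKK15,KRX18}. This describes one row or column of the channel matrix, which does not determine a determinant.

\subsection{Approach and Contributions}

We compare the planar network with one that has the same link statistics at each node but no short cycles. In the latter, the unknown law of the SINR is described by a single scale parameter, and the capacity is an explicit function $C^*$. The results are as follows.
\begin{itemize}
\item The capacity of the planar Poisson network never exceeds $C^*$ (Theorem \ref{thm:upper}). No limit or approximation is involved.
\item Under strong shadowing, the coverage probability of any stationary ergodic deployment converges to the tail of a stable law (Theorem \ref{thm:cov}), and its capacity converges to $C^*$ (Theorem \ref{thm:exact}).
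\item With single antennas and a fixed fading law, the error of $C^*$ for the Poisson network is bounded uniformly in the SNR and the densities (Proposition \ref{prop:gap}).
\end{itemize}
We do not determine the exact capacity for a fixed fading law. We assume, as Wyner did, that the receiver knows the channel; the cost of learning it \cite{LHA13} is outside our scope.

Several ingredients are borrowed. For single antennas, our fixed-point equations are a real-argument form of those for heavy-tailed matrices with independent entries \cite{CizBou94,BDG09}. The study of such matrices through a limiting Poisson weighted tree follows \cite{AldSte04,BCC11}. The interpolation in Theorem \ref{thm:upper} is modeled on \cite{GueTon02,FraLeo03,Mon05}, where it is applied to mean-field systems. The main new step is to make it work in the plane. This is possible because the diagonal blocks of the inverse covariance matrix grow when BSs are added, so that the Harris--FKG inequality fixes the sign of the error due to geometry.

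\section{Uplink System Model}
\label{sec:model}

Single-antenna users and $M$-antenna BSs form independent PPPs of densities $\mu$ and $\lambda$. Other deployments are considered later. The network consists of the nodes in a bounded region $\Lambda$ of area $|\Lambda|$, and $\Lambda_L$ denotes a square of side $L$. The path loss exponent is $\alpha>2$, and we put
\[
\delta=\frac{2}{\alpha},\qquad c=\frac{\pi}{\sin \pi\delta}.
\]
The noise has unit power at each antenna, and each user has power $P$. The channel from a user at $u_i$ to a BS at $b_j$, including the transmit power, is
\[
h_{ji}=\sqrt{w_{ji}}\,v_{ji},\qquad w_{ji}=P g_{ji}\,|b_j-u_i|^{-\alpha}.
\]
The gains $g_{ji}$ are i.i.d.\ with an arbitrary law satisfying $0<\E g^\delta<\infty$. The directions $v_{ji}$ are i.i.d.\ and uniform on the unit sphere of $\mathbb{C}^M$, independently of everything else. Rayleigh fading, with or without shadowing, is a special case.

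We absorb a constant into $P$ so that $\E g^\delta=1$, and choose the unit of length so that $\pi P^\delta=1$. A link with displacement $z$ then has power $w(z)=g\,(\pi|z|^2)^{-1/\delta}$, and
\begin{equation}
\int_{\mathbb{R}^2}\PP[w(z)>t]\,\dd z=t^{-\delta},\qquad t>0.
\label{eq:tail}
\end{equation}
In these units $\lambda$ is the mean number of BSs that receive a given user above the noise level. It equals the physical density times $\pi P^\delta \E g^\delta$, and likewise for $\mu$. Multiplying the power by $\gamma$ thus multiplies both $\lambda$ and $\mu$ by $\gamma^\delta$.

Let $H$ be the matrix with blocks $h_{ji}$, and let $h_i$ be its $i$th column. All received signals are available to one decoder, which knows $H$. The network is then a Gaussian multiple access channel, and its mean sum capacity per unit area, in nats, is
\begin{equation}
C_\Lambda=\frac{1}{|\Lambda|}\,\E\log\det(I+HH^*).
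\end{equation}
The capacity per cell is $C_\Lambda/\lambda$. The best linear receiver gives user $i$
\begin{equation}
\sinr_i=h_i^*\Big(I+\sum_{k\ne i}h_kh_k^*\Big)^{-1}h_i=\frac{1}{U_i}-1,\qquad U_i=\big[(I+H^*H)^{-1}\big]_{ii}.
\label{eq:sinr}
\end{equation}
The coverage probability $p_\Lambda(T)$ is the mean number of users with $\sinr_i>T$, divided by $\mu|\Lambda|$. By duality \cite{VisTse03}, the same sum rate and the same SINRs are achievable in the downlink with the same total power. Our upper bound concerns the uplink only.

\section{Capacity}
\label{sec:cap}

\subsection{The Signal at One Node}

For $m\ge1$ and $y\ge0$, let
\[
W_m(y)=\sum_k w_k v_kv_k^*,
\]
where $\{w_k\}$ is a PPP on $(0,\infty)$ with on average $yt^{-\delta}$ points above $t$, and the $v_k$ are i.i.d.\ uniform unit vectors in $\mathbb{C}^m$. By \eqref{eq:tail}, $W_M(\mu)$ is the signal covariance at one BS of the infinite network. The scalar $S(y)=W_1(y)$ has the one-sided stable law
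\begin{equation}
\E e^{-tS(y)}=\exp\big(-\Gamma(1-\delta)\,y\,t^\delta\big).
\label{eq:stable}
\end{equation}
With $v$ a further independent uniform unit vector, define
\[
\Psi_m(y)=\E\log\det\big(I+W_m(y)\big),\qquad
F_m(y)=\E\Big[\big(v^*(I+W_m(y))^{-1}v\big)^\delta\Big].
\]

We will use the fact that the derivative of a Poisson expectation with respect to the intensity is the mean effect of one added point \cite[Ch.~19]{LasPen17}. For the infinite process $\{w_k\}$ this is justified by first discarding small weights, since all increments below are bounded by $\log(1+w)$ and
\begin{equation}
\int_0^\infty\log(1+aw)\,\delta w^{-\delta-1}\dd w=c\,a^\delta .
\label{eq:logint}
\end{equation}

\begin{lemma}
\label{lem:F}
(a) With $\Gamma(m,\cdot)$ the upper incomplete gamma function,
\begin{equation}
F_m(y)=\frac{1}{\Gamma(m+\delta)}\int_0^\infty\Gamma\Big(m,\;u^{1/\delta}+\frac{\delta c\,\Gamma(m)}{\Gamma(m+\delta)}\,yu\Big)\dd u .
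\label{eq:F}
\end{equation}
Hence $F_m(0)=1$, $F_m'<0$, $(yF_m(y))'>0$, and $yF_m(y)\to m/(\delta c)$ as $y\to\infty$.

(b) $\Psi_m(y)=c\int_0^yF_m(u)\dd u$, so $\Psi_m$ is concave. Moreover $\E\frac{S(x)}{1+S(x)}=\delta c\,xF_1(x)$.

(c) The equations
\begin{equation}
x=\lambda F_M(y),\qquad y=\mu F_1(x)
\label{eq:fp}
\end{equation}
have a unique solution, which is differentiable in $(\lambda,\mu)$. The iterates of $\Theta(x)=\lambda F_M(\mu F_1(x))$ converge to it from any starting point in $[0,\lambda]$.
\end{lemma}

\begin{IEEEproof}
(a) Let $z,z_k$ be i.i.d.\ standard complex Gaussian vectors in $\mathbb{C}^m$, so that $\E|z|^{2\delta}=\Gamma(m+\delta)/\Gamma(m)$. By the mapping theorem, $W_m(y)$ has the law of $W=\sum_kw_k'z_kz_k^*$, where $\{w_k'\}$ has parameter $y'=y/\E|z|^{2\delta}$. The outage formula for optimum combining in a Poisson field \cite{ACG10} states that
\[
\PP[z^*(I+W)^{-1}z>T]=\Gamma(m,T+\delta c\,y'T^\delta)/\Gamma(m).
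\]
Integrating over $u=T^\delta$ and dividing by $\E|z|^{2\delta}$ gives \eqref{eq:F}. The statements about $yF_m(y)$ follow by substituting $u/y$ for $u$.

(b) Adding $wvv^*$ to $W_m(y)$ increases the log-determinant by $\log(1+wv^*(I+W_m(y))^{-1}v)$, so \eqref{eq:logint} gives $\Psi_m'=cF_m$. The last identity follows by differentiating $\Psi_1(x)=\E\log(1+x^{1/\delta}S(1))$.

(c) With $y=\mu F_1(x)$ we have $\Theta(x)/x=\lambda yF_M(y)/(\mu xF_1(x))$. By (a), this ratio has a strictly negative derivative in $x$. It tends to infinity at $0$ and is at most $1$ at $x=\lambda$. This gives existence, uniqueness and differentiability. Since $\Theta$ is continuous and increasing on $[0,\lambda]$, its iterates are monotone and converge to the fixed point.
\end{IEEEproof}

\subsection{General Case and Main Result}

Let $(x,y)$ solve \eqref{eq:fp}, and define
\begin{equation}
C^*(\lambda,\mu)=\mu\Psi_1(x)+\lambda\Psi_M(y)-c\,xy .
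\label{eq:Cstar}
\end{equation}
One may think of $x$ as the effective density of BSs that a user sees once the other users have been accounted for, and of $y$ as the effective density of users that a BS sees.

\begin{theorem}
\label{thm:upper}
For every $\alpha>2$, $M\ge 1$, $\lambda,\mu>0$, fading law and bounded region $\Lambda$, the Poisson network satisfies
\[
C_\Lambda\le C^*(\lambda,\mu).
\]
The bound also holds if the BSs form any Cox process, independent of the users, with mean number $\lambda|\Lambda|$ of points in $\Lambda$.
\end{theorem}

The proof needs a Poisson version of the lower bound that accompanies Janson's inequality \cite{BopSpe89}.

\begin{lemma}
\label{lem:fkg}
Let $\Pi$ be a Poisson process with finite intensity measure $\nu$ on any space. Suppose that $f(\zeta,\Pi)\in[0,1]$ does not decrease when points are added to $\Pi$. Then
\[
\E\prod_{\zeta\in\Pi}\big(1-f(\zeta,\Pi\setminus\zeta)\big)\ \ge\ \exp\Big(-\E\sum_{\zeta\in\Pi}f(\zeta,\Pi\setminus\zeta)\Big).
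\]
\end{lemma}

\begin{IEEEproof}
Give the points i.i.d.\ uniform labels in $[0,1]$. Let $Q_s$ be the product of the factors $1-f(\zeta,\Pi\setminus\zeta)$ over the points with label at most $s$. Write $1-Q_s$ as a telescoping sum in label order. The Mecke formula then shows that $\E Q_s$ is absolutely continuous, with
\[
-\frac{\dd}{\dd s}\E Q_s=\int\E\big[f(\zeta,\Pi)\,Q_s^{\zeta}\big]\nu(\dd\zeta).
\]
Here $Q_s^\zeta$ has the same factors as $Q_s$, except that $\zeta$ is added to the second argument of each $f$. Hence $Q_s^\zeta\le Q_s$.

As functions of the labeled process, $f(\zeta,\Pi)$ is increasing and $Q_s$ is decreasing. The Harris--FKG inequality \cite[Thm.~20.4]{LasPen17} therefore bounds the right side by $\E Q_s\int\E f(\zeta,\Pi)\nu(\dd\zeta)$. The last integral equals $\E\sum_\zeta f(\zeta,\Pi\setminus\zeta)$. Integrating the differential inequality over $[0,1]$ completes the proof.
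\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
We gradually replace the real users by private users, each heard by one BS only. Let the real users have density $a$, and give each BS $j$ an independent matrix $D_j$ distributed as $W_M(\eta)$. With $D$ the block diagonal matrix of the $D_j$, put
\[
\phi(a,\eta)=\frac{1}{|\Lambda|}\E\log\det(I+D+HH^*).
\]
Then $\phi(\mu,0)=C_\Lambda$ and $\phi(0,\eta)=\lambda\Psi_M(\eta)$.

Let $G=(I+D+HH^*)^{-1}$, and let $G_j$ be its $j$th diagonal block. With fresh independent uniform unit vectors $v_j$, set
\[
X_j=v_j^*G_jv_j\in[0,1],\qquad \xi=\xi(a,\eta)=\frac{1}{|\Lambda|}\E\sum_jX_j^\delta .
\]
Adding a column $h$ increases the log-determinant by $\log(1+h^*Gh)\le\log(1+|h|^2)$. By dominated convergence, $\phi$ is continuously differentiable.

\emph{Adding a private user.} By \eqref{eq:logint},
\begin{equation}
\partial_\eta\phi=c\,\xi .
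\label{eq:deta}
\end{equation}

\emph{Adding a real user.} A new user at $z$ has a column $h$ with blocks $\sqrt{w_j}\,v_j$, where the $w_j$ are independent copies of $w(z-b_j)$. The law of $h$ is unchanged if its blocks are multiplied by independent uniform phases. Averaging over these phases removes the off-diagonal terms of $h^*Gh$, so Jensen's inequality gives
\begin{equation}
\partial_a\phi=\frac{1}{|\Lambda|}\int_\Lambda\E\log(1+h^*Gh)\,\dd z\le\frac{1}{|\Lambda|}\int_\Lambda\E\log\Big(1+\sum_jw_jX_j\Big)\dd z .
\label{eq:da}
\end{equation}

Fix $z$ and $t>0$. Condition on the positions of the existing users and, in the Cox case, on the BS intensity. Mark each BS with its channels to these users, its matrix $D_j$, and its pair $(w_j,v_j)$. The marked BSs form a Poisson process.

Adding a BS appends rows and columns to the positive definite matrix $I+D+HH^*$. By the Schur complement formula, this can only increase each existing block $G_j$ in the positive semidefinite order. Thus $1-e^{-tw_jX_j}$ is an increasing function of the other BSs, and Lemma \ref{lem:fkg} applies to it. Removing the conditioning by Jensen's inequality, we obtain
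\[
\E\exp\Big(-t\sum_jw_jX_j\Big)\ge\exp\Big(-\E\sum_j\big(1-e^{-tw_jX_j}\big)\Big).
\]

Now average over $z\in\Lambda$, use Jensen's inequality once more, and enlarge the integral in the exponent to the whole plane. The variable $X_j$ does not depend on $z$ or $w_j$. By \eqref{eq:tail}, $\int_{\mathbb{R}^2}\E[1-e^{-sw(z)}]\dd z=\Gamma(1-\delta)s^\delta$. Therefore
\[
\frac{1}{|\Lambda|}\int_\Lambda\E\exp\Big(-t\sum_jw_jX_j\Big)\dd z\ \ge\ \exp\big(-\Gamma(1-\delta)\,\xi\,t^\delta\big)=\E e^{-tS(\xi)} .
\]
Since $\log(1+r)=\int_0^\infty(1-e^{-tr})e^{-t}t^{-1}\dd t$, inequality \eqref{eq:da} becomes
\begin{equation}
\partial_a\phi\le\Psi_1(\xi).
\label{eq:key}
\end{equation}

\emph{Interpolation.} Let $(x,y)$ solve \eqref{eq:fp}. The function $r\mapsto\mu\Psi_1(r)-cyr$ is concave, and its derivative $c(\mu F_1(r)-y)$ vanishes at $r=x$. So \eqref{eq:deta} and \eqref{eq:key} give, for $0<s<1$,
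\[
\frac{\dd}{\dd s}\phi\big(s\mu,(1-s)y\big)\le\mu\Psi_1(\xi)-cy\xi\le\mu\Psi_1(x)-cxy .
\]
Integrating over $s$ yields $C_\Lambda-\lambda\Psi_M(y)\le\mu\Psi_1(x)-cxy$.
\end{IEEEproof}

The last step used only the equation $y=\mu F_1(x)$, so every $r\ge0$ gives an upper bound
\[
B(r)=\mu\Psi_1(r)+\lambda\Psi_M(\mu F_1(r))-c\mu rF_1(r).
\]
Because $B'(r)=c\mu F_1'(r)(\Theta(r)-r)$, the minimum is at the fixed point, and $C^*=\min_rB(r)$. The choice $r=0$ gives the elementary Hadamard bound $\lambda\Psi_M(\mu)$. In particular,
\begin{equation}
C^*\le\lambda\Psi_M(\mu).
\label{eq:had}
\end{equation}

\subsection{Special Cases}

\subsubsection{Single Antennas, $\alpha=4$}
Here $c=\pi$. In terms of the Gaussian tail function $Q$, \eqref{eq:F} reduces to
\[
F_1(x)=2e^{\pi x^2/4}\,Q\big(x\sqrt{\pi/2}\big),
\]
and
\[
C^*=\pi\Big(\mu\int_0^xF_1(u)\dd u+\lambda\int_0^yF_1(u)\dd u-xy\Big).
\]

\subsubsection{Single Antennas, Equal Densities, High SNR}
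If $M=1$ and $\lambda=\mu$, then $x=y$. As the power grows, $\lambda\to\infty$, and Lemma \ref{lem:F} gives $x^2/\lambda=xF_1(x)\to1/(\delta c)$. From \eqref{eq:stable},
\[
\E\log S(x)=\delta^{-1}\log(\Gamma(1-\delta)x)+(\delta^{-1}-1)\gamma_E,
\]
where $\gamma_E$ is Euler's constant. Substituting into \eqref{eq:Cstar} gives the value per cell
\begin{equation}
\frac{C^*}{\lambda}=\frac{\alpha}{2}\log\Big(\lambda\,\frac{\Gamma(1-\delta)}{\Gamma(1+\delta)}\Big)+(\alpha-2)\gamma_E-\frac{\alpha}{2}+o(1).
\end{equation}
The first term is $\log P$ plus a constant. For $\alpha=4$ the expression is approximately $2\log\lambda+0.54$, whereas the Hadamard bound is $2\log\lambda+1.72$. The difference corresponds to about $5.1$ dB of transmit power.

\section{Coverage}
\label{sec:cov}

\subsection{General Case and Main Result}

We say that a sequence of fading laws $g_n$ describes \emph{strong shadowing} if $\E g_n^\delta=1$ and $g_n\to0$ in probability. This is the regime studied for a single receiver in \cite{BKK15,KRX18}. The standard example is lognormal shadowing,
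\[
g_n=g_0\exp(\sigma_nN-\delta\sigma_n^2/2),\qquad\sigma_n\to\infty,
\]
where $N$ is standard normal and $g_0$ is any independent fading variable with $\E g_0^\delta=1$. The normalization keeps \eqref{eq:tail} fixed.

\begin{theorem}
\label{thm:cov}
Let the BSs and the users be independent, simple, stationary and ergodic point processes of densities $\lambda$ and $\mu$. Let $x$ be given by \eqref{eq:fp}. Under strong shadowing, for every $T>0$,
\[
\lim_{n\to\infty}\limsup_{L\to\infty}\big|p_{\Lambda_L}(T)-\PP[S(x)>T]\big|=0 .
\]
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:cov}.
\end{IEEEproof}

A user thus obtains the SINR that it would have if it were alone in a Poisson network of BS density $x$. Under full cooperation, the only effect of the other users on its SINR distribution is to lower the density from $\lambda$ to $x$.

\subsection{Special Cases}

\subsubsection{$\alpha=4$}
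The law \eqref{eq:stable} is then the L\'evy distribution. For every $M$ and every SNR, the limiting coverage probability is
\begin{equation}
\PP[S(x)>T]=1-2Q\Big(x\sqrt{\frac{\pi}{2T}}\Big).
\end{equation}

\subsubsection{No Noise, More Users than Antennas}
Suppose that $\mu>M\lambda$, and let the power tend to infinity in the limiting formula. From \eqref{eq:fp}, $\mu xF_1(x)=\lambda yF_M(y)<M\lambda/(\delta c)$. By Lemma \ref{lem:F}(a), $x$ stays bounded, and so $y\to\infty$. Hence $x$ tends to the solution of
\begin{equation}
\delta c\,xF_1(x)=\frac{M\lambda}{\mu}.
\end{equation}
Coverage then depends only on $\alpha$, $T$ and the number of antennas per user. For $\alpha=4$ and two users per antenna, $x\approx0.49$ and the coverage at $0$ dB is about $0.46$. For large $T$ the coverage behaves as $xT^{-\delta}$. This is the same power law as in the noncooperative formula of \cite{ABG}.

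\section{Accuracy of the Formula}
\label{sec:acc}

\subsection{Strong Shadowing}

\begin{theorem}
\label{thm:exact}
Under the assumptions of Theorem \ref{thm:cov},
\[
\lim_{n\to\infty}\limsup_{L\to\infty}\big|C_{\Lambda_L}-C^*(\lambda,\mu)\big|=0 .
\]
Consequently, $C^*$ is the supremum of the capacity of the Poisson network over all regions and all fading laws with $\E g^\delta=1$.
\end{theorem}

\begin{IEEEproof}
Replace $H$ by $\sqrt\gamma H$ and differentiate the log-determinant in $\gamma$. By \eqref{eq:sinr},
\begin{equation}
C_\Lambda=\int_0^1\frac{1}{|\Lambda|}\,\E\sum_i\frac{\sinr_i(\gamma)}{1+\sinr_i(\gamma)}\ \frac{\dd\gamma}{\gamma}.
\label{eq:immse}
\end{equation}
The $i$th summand is at most $\sum_j\min(1,\gamma w_{ji})$. By Campbell's formula and \eqref{eq:tail}, the factor multiplying $\dd\gamma/\gamma$ is therefore at most $\lambda\mu\gamma^\delta/(1-\delta)$, for all $\Lambda$ and all fading laws.

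Let $(x_\gamma,y_\gamma)$ solve \eqref{eq:fp} for the densities $\gamma^\delta\lambda$ and $\gamma^\delta\mu$. By Theorem \ref{thm:cov}, Lemma \ref{lem:F}(b) and dominated convergence, \eqref{eq:immse} tends to
\[
\int_0^1\mu\,\delta c\,x_\gamma F_1(x_\gamma)\,\frac{\dd\gamma}{\gamma}.
\]
To evaluate this integral, put
\[
R(\gamma)=\mu\Psi_1(x_\gamma)+\lambda\Psi_M(y_\gamma)-c\gamma^{-\delta}x_\gamma y_\gamma .
\]
The fixed-point equations say that the partial derivatives of this expression in $x_\gamma$ and $y_\gamma$ vanish. Hence
\[
\gamma R'(\gamma)=\delta c\gamma^{-\delta}x_\gamma y_\gamma=\mu\delta c\,x_\gamma F_1(x_\gamma).
\]
Since $x_\gamma$ and $y_\gamma$ are $O(\gamma^\delta)$, we have $R(0+)=0$. The integral is therefore $R(1)=C^*$. The last statement of the theorem follows from Theorem \ref{thm:upper}.
\end{IEEEproof}

\subsection{Fixed Fading}

Theorem \ref{thm:exact} holds at a fixed SNR. For a fixed fading law, such as pure Rayleigh fading, the next result shows that the error of the formula does not grow with the SNR or with the ratio of the densities.

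\begin{proposition}
\label{prop:gap}
Let $M=1$ and $\E\log^+(1/g)<\infty$. There is a constant $K$, depending only on $\alpha$ and the law of $g$, such that the Poisson network satisfies, for all $\lambda$ and $\mu$,
\[
C^*-K\min(\lambda,\mu)\le\limsup_{L\to\infty}C_{\Lambda_L}\le C^* .
\]
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}

The constant produced by the proof is crude. Neither this result nor Theorem \ref{thm:exact} says how small the error is at a practical shadowing level such as $8$ dB, and we have not measured it by simulation.

\section{Conclusions}

Full multicell processing in a random planar network admits a formula almost as simple as those for noncooperative cells. It takes as input the two densities, the number of antennas, the path loss exponent, the power and one moment of the fading. It bounds the capacity of every Poisson network from above, and it gives the exact capacity and SINR distribution of every stationary ergodic deployment in the limit of strong shadowing. It can therefore serve as a benchmark for cooperative systems in place of the Wyner model.

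The most useful next step would be a sharp lower bound for a fixed fading law, or a rate of convergence in Theorem \ref{thm:exact}. The downlink with optimized power allocation is also open. It would be interesting to know whether the combination of interpolation and monotonicity gives explicit bounds for other network-wide problems, such as optimal user association.

\appendices

\section{Proof of Theorem \ref{thm:cov}}
\label{app:cov}

Let $\varphi$ be an increasing Lipschitz function on $[0,1]$. We show that
\begin{equation}
\frac{1}{\mu|\Lambda_L|}\,\E\sum_i\varphi(U_i)\ \longrightarrow\ \E\,\varphi\Big(\frac{1}{1+S(x)}\Big)
\label{eq:goal}
\end{equation}
in the sense of the iterated limit in the theorem. This suffices by \eqref{eq:sinr}, because $S(x)$ has no atoms.

\emph{Step 1: Weak links can be dropped.} Fix $t>0$. Let $H_t$ be obtained from $H$ by setting to zero all links with $w_{ji}\le t$, and let $U_i^t$ be the corresponding values in \eqref{eq:sinr}. Put
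\[
A=\begin{pmatrix}0&H\\H^*&0\end{pmatrix},
\]
and define $A_t$ in the same way from $H_t$.

Each $U_i$ is the real part of a diagonal entry of $(I+\mathrm{i}A)^{-1}$, a matrix of norm at most $1$. The resolvent identity therefore gives
\[
\sum_i|U_i-U_i^t|^2\le\|A-A_t\|_F^2=2\sum_{i,j}w_{ji}\mathbf{1}\{w_{ji}\le t\}.
\]
By Campbell's formula and \eqref{eq:tail}, the right side has mean at most $2\lambda\mu|\Lambda_L|\,\delta t^{1-\delta}/(1-\delta)$. So replacing $U_i$ by $U_i^t$ changes the left side of \eqref{eq:goal} by $O(t^{(1-\delta)/2})$, uniformly in $L$ and $n$.

\emph{Step 2: Local bounds.} Consider the bipartite graph of links with power above $t$. Removing a BS subtracts a positive semidefinite matrix from $I+H_t^*H_t$, so it can only increase $U_i^t$. Removing another user can only decrease $U_i^t$, by the Schur complement formula.

Let $U_i^{t,k}$ be the value computed in the ball of graph radius $k$ around user $i$. This ball is isolated by removing the nodes at distance $k+1$. These are all BSs if $k$ is even, and all users if $k$ is odd. Thus
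\begin{equation}
U_i^{t,2k+1}\le U_i^t\le U_i^{t,2k}.
\label{eq:sandwich}
\end{equation}

In the infinite network the mean degrees are $\lambda t^{-\delta}$ and $\mu t^{-\delta}$, so all balls are finite almost surely. For fixed $n$ and $k$, the mean fraction of users of $\Lambda_L$ whose ball leaves $\Lambda_L$ tends to zero as $L\to\infty$. It remains to study the ball around a typical user of the infinite network, that is, under the Palm distribution.

\emph{Step 3: The ball converges to a tree.} We claim that as $n\to\infty$ this ball, with its link powers, converges in law to the first $k$ generations of the following branching process. The powers of the links from a user to its children form a PPP on $(t,\infty)$ with on average $\lambda s^{-\delta}$ points above $s$. The same holds for a BS, with $\mu$ in place of $\lambda$.

Fix thresholds $t=t_0<t_1<\dots<t_r$. The \emph{type} of a link is the largest $l$ such that its power exceeds $t_l$. For a node at $z$, define
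\[
d_l(z)=\sum_{z'}\PP[w(z-z')>t_l],\qquad q(z)=\sum_{z'}\PP[w(z-z')>t]^2 .
\]
The sums run over the nodes of the other kind, and the probabilities are over the fading only.

Seen from a typical user, the BSs keep their stationary law, by independence. Let $N(a)$ be the number of BSs in the disc of area $a$ centered at this user, and let $e(a)=\E|N(a)/a-\lambda|$. Then $e(a)\le2\lambda$, and $e(a)\to0$ as $a\to\infty$ by the ergodic theorem. A link exceeds $t_l$ exactly when its disc has area less than $(g_n/t_l)^\delta$. So $d_l$ is the average of $N((g_n/t_l)^\delta)$ over $g_n$, and
\[
\E|d_l-\lambda t_l^{-\delta}|\le t_l^{-\delta}\,\E\big[g_n^\delta\,e\big((g_n/t_l)^\delta\big)\big]\to0 .
\]
The convergence holds because $\E g_n^\delta=1$, while $\E[g_n^\delta\mathbf{1}\{g_n\le b\}]\to0$ for every fixed $b$.

Next, let $g_n'$ be an independent copy of $g_n$. For every $\epsilon>0$,
\[
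\E q=\lambda t^{-\delta}\,\E\min(g_n,g_n')^\delta\le\lambda t^{-\delta}\big(\epsilon^\delta+\PP[g_n>\epsilon]\big),
\]
so $\E q\to0$. The same two limits hold for a typical BS, with $\mu$ in place of $\lambda$.

Call a node \emph{good} if $q\le\epsilon^2$ and each $d_l$ is within $\epsilon$ of its limit. Goodness depends only on the positions. Let $\mathcal{B}_l$ be the set of nodes within graph distance $l$ of a node that is not good. We show by induction on $l$ that a typical node of either kind lies in $\mathcal{B}_l$ with probability tending to zero. The case $l=0$ has just been proved.

By stationarity (mass transport), the mean number of neighbors in $\mathcal{B}_l$ of a typical user is $\lambda/\mu$ times the mean of $\deg\cdot\mathbf{1}_{\mathcal{B}_l}$ at a typical BS. The same holds with the roles exchanged. Given the positions, the degree is a sum of independent indicators with mean $d_0$, so
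\[
\E[\deg\cdot\mathbf{1}\{\deg>b\}]\le\E[d_0\min(1,d_0/b)].
\]
As $d_0$ converges in $L^1$, the degrees are uniformly integrable. The mean number of neighbors in $\mathcal{B}_l$ therefore tends to zero, which completes the induction. In particular, with probability tending to one, every node of the ball is good.

Now condition on the positions, so that the links are independent, and explore the ball breadth first. Suppose that a good node is being explored and that at most $J$ nodes have been discovered. Each of its unrevealed links is present with probability at most $\epsilon$. It therefore closes a cycle with probability at most $J\epsilon$. By Le Cam's inequality, its numbers of links of each type to undiscovered nodes are within total variation distance $O((J+r+1)\epsilon)$ of independent Poisson variables with the claimed means.

We can thus couple the exploration with the branching process until $J$ nodes have been found. Let $n\to\infty$, then $\epsilon\to0$, then $J\to\infty$. This proves the claim for link types, and refining the thresholds proves it for link powers. The directions $v_{ji}$ remain i.i.d.\ throughout. Given the graph, $U^{t,k}$ is a continuous function of the powers and directions, so it converges in law to its value on the tree.

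\emph{Step 4: The recursion on the tree.} Removing a node of a tree separates the subtrees of its children. The Schur complement formula therefore gives the recursion
\[
U=\Big(1+\sum_jw_jX_j\Big)^{-1},\qquad X=v^*\Big(I+\sum_iw_iU_i\,v_iv_i^*\Big)^{-1}v
\]
for the value $U$ at a user and the value $X$ at a BS. The sums run over the children, $v$ is the direction of the link from the BS to its parent, and the leaves have value $1$.

All values lie in $[0,1]$, and links below $t$ would contribute $O(t^{1-\delta})$ in mean to each sum. So as $t\to0$ with $k$ fixed, induction on $k$ shows that the root value converges in law to that of the same recursion with $t=0$.

For $t=0$ we use the mapping theorem. Multiplying the points of a PPP with parameter $\lambda$ by i.i.d.\ copies of $X$ gives a PPP with parameter $\lambda\E X^\delta$. The first sum thus has the law of $S(\lambda\E X^\delta)$, and the second has the law of $W_M(\mu\E U^\delta)$. It follows that the root value at depth $k$ has the law of $1/(1+S(x_k))$, where
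\[
x_0=0,\qquad x_1=\lambda,\qquad x_{k+2}=\lambda F_M(\mu F_1(x_k)).
\]
By Lemma \ref{lem:F}(c), $x_k\to x$. Insert the bounds \eqref{eq:sandwich} into \eqref{eq:goal}, and let $L\to\infty$, $n\to\infty$, $t\to0$ and $k\to\infty$, in that order. Together with Step 1, this proves \eqref{eq:goal}.

\section{Proof of Proposition \ref{prop:gap}}
\label{app:gap}

The upper bound is Theorem \ref{thm:upper}. For $M=1$, both $C_\Lambda$ and $C^*$ are symmetric in $\lambda$ and $\mu$, so we may assume $\mu\le\lambda$. By \eqref{eq:had} with the roles exchanged,
\begin{equation}
C^*\le\mu\Psi_1(\lambda)\le\mu\big[\log(1+\lambda^{1/\delta})+\Psi_1(1)\big].
\label{eq:up}
\end{equation}

Take any matching of users to BSs that depends only on their positions. Write $H=H_0+H_1$, where $H_0$ contains the matched links. By the Cauchy--Binet formula,
\[
\zeta\mapsto\log\det\big(I+(H_0+\zeta H_1)(H_0+\zeta H_1)^*\big)
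\]
is the logarithm of a sum of squared moduli of polynomials, so it is subharmonic on $\mathbb{C}$. For $|\zeta|=1$ the matrix $H_0+\zeta H_1$ has the same law as $H$. Hence
\begin{equation}
\E\log\det(I+HH^*)\ge\E\sum_{\text{matched links}}\log(1+w_{ji}).
\label{eq:match}
\end{equation}

We use a dyadic matching, as in \cite{HPPS09}. Let $L=2^J/\sqrt\lambda$. At stage $k=0,\dots,J$, divide $\Lambda_L$ into squares of area $4^k/\lambda$, and match as many of the remaining nodes as possible within each square. A square with $N_u$ users and $N_b$ BSs is then left with $(N_u-N_b)^+$ unmatched users.

If $\mu\ge\lambda/2$, the mean of this number is at most the standard deviation of $N_u-N_b$, and hence at most $2\sqrt2\cdot2^{-k}\,\E N_u$. If $\mu<\lambda/2$, the Mecke formula and Chebyshev's inequality bound it by $\E N_u\cdot\PP[N_b\le N_u]\le6\cdot4^{-k}\,\E N_u$. In both cases the mean fraction of users still unmatched after stage $k$ is at most $6\cdot2^{-k}$.

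A link matched at stage $k$ has $w\ge\lambda^{1/\delta}g\,(2\pi4^k)^{-1/\delta}$, and therefore
\[
\log(1+w)\ge\log(1+\lambda^{1/\delta})-\log^+(1/g)-\delta^{-1}\log(2\pi4^k).
\]
The geometric bound above shows that the mean of $k$ over matched users is bounded by an absolute constant, and that the unmatched fraction vanishes as $J\to\infty$. So \eqref{eq:match} gives
\[
\limsup_{L\to\infty}C_{\Lambda_L}\ge\mu\big[\log(1+\lambda^{1/\delta})-K'\big],
\]
where $K'$ depends only on $\alpha$ and $\E\log^+(1/g)$. Comparing with \eqref{eq:up} proves the proposition with $K=K'+\Psi_1(1)$.

\end{document}
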